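\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\tfrac{1}{2}}
\newcommand{\McN}{\mathcal{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\SC}{\mathscr{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[MV-algebras free over arbitrary Kleene algebras]{MV-algebras freely generated by arbitrary Kleene algebras}
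\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forgetful functor from MV-algebras to Kleene algebras has a left adjoint $F$. For finite $B$, Aguzzoli, Cabrer and Marra described $F(B)$ and characterised the MV-algebras of this form. We solve both problems with no restriction on $B$. We show that $F(B)$ is the algebra of $\Z$-maps on the weighted nerve of the natural dual of $B$. We recognise such algebras by directed systems of bases, and also by a first-order interpolation scheme on a generating Kleene subalgebra. Both criteria quantify over subsets of the algebra, and we prove that this is unavoidable: the countable MV-algebras free over a Kleene algebra form a complete analytic set, and the whole class is not closed under $L_{\infty\kappa}$-equivalence for any $\kappa$. Being a directed union of MV-algebras free over finite Kleene algebras turns out to be neither necessary nor sufficient.
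\end{abstract}

\maketitle

\section{Introduction.}\label{s:intro}

Suppose that certain terms of a variety $\mathbb{V}$ turn each of its members into a member of a variety $\mathbb{W}$. Every $\mathbb{W}$-algebra $B$ then has a universal $\mathbb{W}$-homomorphism $\eta\colon B\to F(B)$ into a $\mathbb{V}$-algebra: any $\mathbb{W}$-homomorphism from $B$ to a $\mathbb{V}$-algebra factors through $\eta$ by a unique $\mathbb{V}$-homomorphism. The algebra $F(B)$ is generated by $\eta(B)$, and is said to be \emph{free over} $B$. Following Aguzzoli, Cabrer and Marra \cite{acm}, we distinguish two problems.
\begin{enumerate}
\item[(I)] \emph{Description.} Exhibit $F(B)$ concretely, starting from $B$.
\item[(II)] \emph{Recognition.} Tell from the structure of a $\mathbb{V}$-algebra whether it is free over some $\mathbb{W}$-algebra.
\end{enumerate}

In this paper $\mathbb{V}$ is the variety of \emph{MV-algebras}, which is generated by the interval $[0,1]$ with the constant $0$ and the operations $x\oplus y=\min\{x+y,1\}$ and $\neg x=1-x$; see \cite{cdm,mundici}. We use the derived operations
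\[
x\odot y=\neg(\neg x\oplus\neg y),\qquad x\ominus y=x\odot\neg y,\qquad x^2=x\odot x,
\]
and the lattice operations $\vee$ and $\wedge$. For $\mathbb{W}$ we take the variety of \emph{Kleene algebras}. These are the bounded distributive lattices with an order-reversing involution $\neg$ such that $x\wedge\neg x\leq y\vee\neg y$. By \cite{kalman}, each of them embeds into a power of the subalgebra $K=\{0,\m,1\}$ of $[0,1]$, so the variety is locally finite. All lattices below are bounded, and sublattices and homomorphisms respect the bounds. We leave aside the trivial MV-algebra, which is free over the trivial Kleene algebra.

For finite $B$ the two problems are solved in \cite{acm}. Theorem I of that paper represents $F(B)$ by piecewise linear functions on the weighted nerve of the dual of $B$. Theorem II says that an MV-algebra is free over a finite Kleene algebra exactly when it has a special finite generating set, called a Kleene basis. These results follow Mundici's characterisation of finitely generated free MV-algebras \cite{mundicifree} and Marra's work on finite distributive lattices \cite{marra}; see also \cite{lacava} on free generating sets. We know of no extension of \cite{acm} or \cite{marra} to infinite algebras. The closest infinite results concern problem (I) in other categories. Carai \cite{carai} describes the G\"odel algebra free over any distributive lattice through the closed chains of its Priestley dual. Avil\'es and Rodr\'iguez Abell\'an \cite{ar} represent the Banach lattice free over a lattice by functions on its homomorphisms into an interval. Our description has features in common with both.

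We remove the finiteness hypothesis from both theorems of \cite{acm}. The natural dual $D(B)$ of a Kleene algebra, recalled in Section~\ref{s:dual}, is a Priestley space with a distinguished closed set of maximal points. We give weight $1$ to these points and weight $2$ to all others, and we realise the nerve of $D(B)$ as the set of probability measures carried by finite chains. Theorem I, in Section~\ref{s:description}, states that \emph{$F(B)$ consists of the $[0,1]$-valued functions on the nerve that are $\Z$-maps on each weighted simplex and depend only on the masses of finitely many clopen sets}. For example, let $B$ be the chain
\[
0<a_1<a_2<\cdots<\neg a_2<\neg a_1<1.
\]
Its dual is a convergent sequence $x_0\prec x_1\prec\cdots\prec x_\infty$ in which only $x_\infty$ has weight $1$. The element $a_k$ becomes the function $\mu\mapsto\m\mu\{x_0,\ldots,x_{k-1}\}$.

Recognition does not reduce to the finite case. Call an MV-algebra \emph{locally Kleene} if each of its finite subsets lies in a subalgebra with a Kleene basis. One might expect these to be the algebras free over a Kleene algebra, but both implications fail. Section~\ref{s:bases} introduces two notions that do work. A Kleene system is a directed family of ordered bases which satisfies the conditions on a Kleene basis only in the limit. Chain interpolation is a scheme of first-order conditions on a sublattice, and makes no reference to bases. Theorem II, in Section~\ref{s:recognition}, states that \emph{an MV-algebra is free over a Kleene algebra if, and only if, it has a Kleene system; equivalently, it is generated by a Kleene subalgebra whose squares have chain interpolation}. For finitely generated algebras the first criterion is that of \cite{acm}. The second appears to be new even in that case.

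Each of these criteria asks for the existence of a suitable subset, or family of subsets. One would prefer a condition that mentions elements only. Theorem III, in Section~\ref{s:limits}, shows that \emph{no such condition exists, even in infinitary logic}. For countable algebras it also determines the exact complexity of the problem, which is that of the criterion in Theorem II. Undefinability in $L_{\infty\kappa}$ was established for the ranges of several other functors by Wehrung \cite{wehrung}; our proof is by a direct construction.

\section{Kleene algebras and their natural duals.}\label{s:dual}

For an MV-algebra $A$, let $\Max A$ be the compact Hausdorff space of homomorphisms $A\to[0,1]$ under pointwise convergence. Taking kernels identifies it with the maximal spectrum of $A$. We use three standard facts.
\begin{enumerate}
\item[(MV1)] If $0\neq a\in A$, some homomorphism from $A$ to an ultrapower of $[0,1]$ does not vanish at $a$. This is Di Nola's theorem \cite[9.5.1]{cdm}.
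\item[(MV2)] If $A'$ is a subalgebra of $A$, the restriction map $\Max A\to\Max A'$ is onto. Indeed, a maximal ideal of $A'$ lies in one of $A$, and a simple MV-algebra has exactly one embedding into $[0,1]$.
\item[(MV3)] Let $P\subseteq[0,1]^d$ be a rational polyhedron. Consider the continuous functions $P\to[0,1]$ that agree at each point with one of finitely many affine functions with integer coefficients. They form an MV-algebra generated by the coordinate functions, and evaluation is a homeomorphism of $P$ onto its space $\Max$. See \cite[9.1.5]{cdm} and \cite[Chapters 3--4]{mundici}.
\end{enumerate}
By (MV3), if $l$ is affine with integer coefficients, then $\min\{1,\max\{0,l\}\}$ is given on $[0,1]^d$ by an MV-term.

A \emph{Priestley space} is a compact partially ordered space in which, whenever $x\not\leq y$, some clopen upper set contains $x$ and omits $y$. It is a Stone space, and its order is closed. For a Kleene algebra $B$, let $D(B)\subseteq K^B$ be the space of homomorphisms $B\to K$. Put
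\[
x\preceq y \iff x(b)\in\{\m,y(b)\}\text{ for all }b\in B,
\]
and let $M_B$ be the set of homomorphisms with range $\{0,1\}$.

\begin{lemma}\label{l:dual}
Up to isomorphism, the triples $(D(B),\preceq,M_B)$ are precisely the triples $(X,\leq,M)$ in which $(X,\leq)$ is a Priestley space and $M$ is a closed set of maximal points.
\end{lemma}
\begin{proof}
It is immediate that $(D(B),\preceq,M_B)$ has these properties. For the converse we use the Davey--Werner duality \cite{dw}, \cite[Theorem 4.3.10]{cd}. It shows that a Priestley space with a closed subset $M$ comes from a Kleene algebra as soon as it carries a closed reflexive relation $R$ such that
\[
(xRy\text{ and }x\in M)\Rightarrow y\leq x,\qquad (xRy\text{ and }z\leq y)\Rightarrow zRx.
\]
Let $xRy$ mean that $x$ and $y$ have a common upper bound. This relation is closed by compactness, and the other conditions are clear.
\end{proof}

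\begin{lemma}\label{l:measures}
If $\mu$ is a probability measure on a finite chain of $D(B)$, then $b\mapsto\sum_x\mu(x)x(b)$ is a Kleene homomorphism $B\to[0,1]$. Every Kleene homomorphism $B\to[0,1]$ with finite range has this form.
\end{lemma}
\begin{proof}
The map clearly preserves $\neg$, $0$ and $1$. If $x(a)<x(b)$, then $x(a)=0$ or $x(b)=1$, so that $y(a)\leq y(b)$ for all $y\succeq x$. Hence on a chain either $x(a)\leq x(b)$ holds throughout, or $x(b)\leq x(a)$ does. Preservation of $\vee$ and $\wedge$ follows.

For $0\leq t<1$ define a Kleene homomorphism $\theta_t\colon[0,1]\to K$ by letting $\theta_t(r)$ be $1$ if $2r-1>t$, be $0$ if $2r-1<-t$, and be $\m$ otherwise. Then $\theta_t\preceq\theta_s$ for $s\leq t$, and $r=\int_0^1\theta_t(r)\,dt$. If $h\colon B\to[0,1]$ has finite range, the image of $t\mapsto\theta_th$ is a finite chain of $D(B)$. Take for $\mu$ the image of Lebesgue measure under this map.
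\end{proof}

\begin{lemma}\label{l:separation}
Let $t$ be an MV-term, and let $b_1,\ldots,b_m\in B$. If $t(\eta b_1,\ldots,\eta b_m)\neq0$ in $F(B)$, there is a Kleene homomorphism $h\colon B\to[0,1]$ with finite range such that $t(hb_1,\ldots,hb_m)\neq0$.
\end{lemma}
\begin{proof}
By (MV1) there is a homomorphism $g$ from $F(B)$ to an ultrapower $C$ of $[0,1]$ such that the elements $s_i=g\eta b_i$ satisfy $t(s_1,\ldots,s_m)\neq0$. Let $S$ be the finite Kleene subalgebra of $C$ consisting of $0,\m,1$, the $s_i$, and their negations. By \L o\'s's theorem there is a Kleene embedding $e\colon S\to[0,1]$ with $t(es_1,\ldots,es_m)\neq0$.

Define $r\colon C\to S$ by rounding towards $\m$. Thus $r(c)=\max\{s\in S\mid s\leq c\}$ for $c\geq\m$, and $r(c)=\min\{s\in S\mid s\geq c\}$ for $c\leq\m$. This is a monotone map of chains which fixes $S$ and commutes with $\neg$. So $h=erg\eta$ is as required.
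\end{proof}

\section{The weighted nerve of a dual space: solution to the description problem.}\label{s:description}

\begin{definition}\label{d:complex}
A \emph{Stone complex} $\X=(X,M,\SC)$ consists of a Stone space $X$, a closed subset $M$, and a family $\SC$ of non-empty finite subsets of $X$, called \emph{simplices}. We require that $\SC$ contain the singletons, that it be closed under non-empty subsets, and that
\[
\{(x_0,\ldots,x_n)\in X^{n+1}\mid\{x_0,\ldots,x_n\}\in\SC\}
\]
be closed for each $n$. The \emph{weight} $\omega(x)$ is $1$ if $x\in M$, and $2$ otherwise. The complex is \emph{reduced} if no simplex contains two points of $M$.
\end{definition}

The non-empty finite chains of a triple $(X,\leq,M)$ as in Lemma~\ref{l:dual} form a reduced Stone complex, its \emph{nerve}. We write $\N(B)$ for the nerve of $(D(B),\preceq,M_B)$.

For $S\in\SC$, let $|S|$ be the geometric simplex of probability measures on $S$. Let $|\X|$ be the union of all the $|S|$, regarded as a set of measures on $X$. A function $f\colon|\X|\to[0,1]$ is a \emph{$\Z$-map} if the following hold.
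\begin{enumerate}
\item[(Z1)] On each $|S|$, the function $f$ is continuous and agrees at each point with one of finitely many forms $\sum_{x\in S}\alpha_x\mu(x)$ with $\omega(x)\alpha_x\in\Z$.
\item[(Z2)] There are clopen sets $U_1,\ldots,U_k\subseteq X$ such that $f(\mu)$ depends only on $\mu(U_1),\ldots,\mu(U_k)$.
\end{enumerate}
The $\Z$-maps form an MV-algebra $\McN(\X)$ under pointwise operations. When $X$ is finite, (Z2) is vacuous, and the coordinates $\mu(x)/\omega(x)$ identify $|\X|$ with a rational polyhedron and $\McN(\X)$ with the algebra in (MV3). For the nerve of a finite Kleene algebra this is the companion polyhedron of \cite{acm}. The finite case of the next statement is therefore \cite[Theorem I]{acm}, on which our proof does not depend.

\begin{theoremI}[The description problem]
For every Kleene algebra $B$ there is an isomorphism
\[
F(B)\cong\McN(\N(B))
\]
that sends $\eta b$ to the function $\widehat b(\mu)=\sum_x\mu(x)x(b)$. In particular, $F(B)$ is semisimple. The space $\Max F(B)$ is homeomorphic to the space of Radon probability measures on $D(B)$ with totally ordered support.
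\end{theoremI}

We prepare the proof with two lemmas on arbitrary Stone complexes. A \emph{finite quotient} of $\X$ is a finite Stone complex $\V=(V,M_V,\SC_V)$, together with a continuous surjection $\pi\colon X\to V$ such that
\[
\pi(M)\subseteq M_V,\qquad \SC_V=\{\pi(S)\mid S\in\SC\}.
\]
The push-forward $\pi_*\colon|\X|\to|\V|$ is onto, and composition with it embeds $\McN(\V)$ into $\McN(\X)$. We call the image $A_\pi$. By (MV3) it is generated by the \emph{hats}
\[
h_v(\mu)=\mu(\pi^{-1}v)/\omega(v),\qquad v\in V.
\]
A finite quotient $\pi'\colon X\to V'$ \emph{refines} $\pi$ if $\pi=q\pi'$ for a map $q$ with $q(M_{V'})\subseteq M_V$. In that case $A_\pi\subseteq A_{\pi'}$, because
\begin{equation}\label{e:refine}
h_v=\sum_{q(v')=v}\frac{\omega(v')}{\omega(v)}\,h_{v'}.
\end{equation}
A partition of $X$ into clopen sets determines a finite quotient with $M_V=\pi(M)$. This refines every finite quotient with the same or a coarser partition, so the finite quotients are directed by refinement.

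\begin{lemma}\label{l:union}
The algebra $\McN(\X)$ is the directed union of its subalgebras $A_\pi$.
\end{lemma}
\begin{proof}
Let $f\in\McN(\X)$. By (Z2), $f=g\pi_*$ for some finite quotient $\pi$ and some function $g$ on $|\V|$. A \emph{lift} of $T\in\SC_V$ is a simplex of $\X$ that $\pi$ maps bijectively onto $T$. Lifts exist, so by (Z1) $g$ is continuous and piecewise linear on $|T|$. Let $\Lambda_T$ be the finite set of forms $\sum_{v\in T}\alpha_v\nu(v)$ that agree with $g$ on a non-empty open subset of $|T|$. At each point of $|T|$, the function $g$ agrees with one of them. By (Z1) again, their coefficients satisfy $\omega(x)\alpha_v\in\Z$ for every $x$ in the non-empty closed set
\[
C_{T,v}=\{x\in\pi^{-1}v\mid x\text{ belongs to a lift of }T\}.
\]
If some member of $\Lambda_T$ has $\alpha_v\notin\Z$, then $C_{T,v}$ misses $M$, and we choose a clopen set $U_{T,v}\supseteq C_{T,v}$ that misses $M$.

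Let $\pi'$ be determined by the partition generated by the fibres of $\pi$ and the sets $U_{T,v}$, and write $\pi=q\pi'$. Take $S\in\SC$, and put $T=\pi(S)$. On $|\pi'(S)|$ the function $gq_*$ is continuous, and its pieces are the forms $\sum\alpha_{q(v')}\nu(v')$ with $\alpha\in\Lambda_T$. Suppose $\alpha_{q(v')}\notin\Z$. Any point of $S$ over $v'$ lies in $C_{T,q(v')}$. Hence the fibre of $v'$ is contained in $U_{T,q(v')}$, and $\omega(v')=2$. Thus $gq_*$ is a $\Z$-map, and $f\in A_{\pi'}$.
\end{proof}

Let $P(\X)$ be the set of Radon probability measures $\mu$ on $X$ such that all non-empty finite subsets of $\supp\mu$ are simplices. We give it the topology of convergence on clopen sets, and regard $X$ as its subspace of Dirac measures.

\begin{lemma}\label{l:spectrum}
There is a homeomorphism $P(\X)\cong\Max\McN(\X)$ under which $\mu$ sends each hat $h_v$ to $\mu(\pi^{-1}v)/\omega(v)$. If $\X$ is reduced, the points of $X$ correspond exactly to the homomorphisms with values in $K$.
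\end{lemma}
\begin{proof}
By Lemma~\ref{l:union} and (MV3), a homomorphism $\McN(\X)\to[0,1]$ amounts to a choice of a point of $|\V|$ for each finite quotient, compatibly with refinement. This is a finitely additive probability measure on the clopen sets, hence a Radon probability measure $\mu$, such that each $\pi(\supp\mu)$ is a simplex. By the closedness condition in Definition~\ref{d:complex}, the last requirement says that $\mu\in P(\X)$. The resulting bijection is continuous from the compact space $\Max\McN(\X)$ to the Hausdorff space $P(\X)$, so it is a homeomorphism.

Dirac measures give values in $K$ by (Z1). Suppose $\X$ is reduced and $\supp\mu$ contains distinct points $x,y$. We may assume $x\notin M$. Choose a clopen set $U\ni x$ that misses $M\cup\{y\}$. The hat of $U$ in the partition $\{U,X\setminus U\}$ is sent to $\mu(U)/2$, which lies strictly between $0$ and $\m$.
\end{proof}

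\begin{proof}[End of Proof of Theorem I]
Each $\widehat b$ is a $\Z$-map, and $b\mapsto\widehat b$ is a Kleene homomorphism by Lemma~\ref{l:measures}. It induces a homomorphism $\Phi\colon F(B)\to\McN(\N(B))$. Lemmas~\ref{l:separation} and~\ref{l:measures} show that $\Phi$ has zero kernel, so it is injective.

For surjectivity, let $H$ be the additive group of real functions on $D(B)$ generated by the evaluations $e_b(x)=x(b)$. If $\varphi\in H$ has values in $[0,1]$, then $\mu\mapsto\int\varphi\,d\mu$ is an integer combination of the $\widehat b$ with values in $[0,1]$. By (MV3) it lies in the range of $\Phi$. Write $\chi_U$ for the characteristic function of $U$. Since the hats generate $\McN(\N(B))$, it suffices to show that $\chi_U\in H$ for every clopen $U$, and that $\m\chi_U\in H$ if $U$ misses $M_B$.

The clopen sets $N_a=\{x\mid x(a)\neq0\}$ separate points, include $D(B)$, and satisfy $N_a\cap N_b=N_{a\wedge b}$. The integer span of the $\chi_{N_a}$ is therefore a ring, and it contains $\chi_U$ for every clopen $U$. As $\chi_{N_a}=e_a+e_{a\wedge\neg a}$, we get $\chi_U\in H$.

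If $U$ misses $M_B$, it is covered by the sets $N_{a\wedge\neg a}$. By compactness $U\subseteq N_c$, where $c$ is a finite join of elements $a\wedge\neg a$. Then $e_c\leq\m$, so $e_c\chi_{N_a}=e_{c\wedge a}\in H$ for all $a$. It follows that $\m\chi_U=e_c\chi_U\in H$. Hence $\Phi$ is an isomorphism.

An MV-algebra of $[0,1]$-valued functions is semisimple, and the last assertion is Lemma~\ref{l:spectrum}.
\end{proof}

Since $D(B)$ separates the elements of $B$, the map $\eta$ is injective. From now on we regard $B$ as a Kleene subalgebra of $F(B)$.

\section{Systems of bases, and chain interpolation.}\label{s:bases}

A \emph{basis} of an MV-algebra $A$ is a finite subset $\B$ that corresponds to the set of Schauder hats of a regular triangulation, under an isomorphism of $A$ with an algebra as in (MV3). Its \emph{multipliers} $\mult(b)$ are the denominators of the vertices. For purely algebraic definitions see \cite[Chapter 6]{mundici}.

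We only meet multipliers $1$ and $2$. In this case let $\B^{\bowtie}$ be the finite Stone complex with vertex set $\B$, weighted by the multipliers, whose simplices are the non-empty subsets with non-zero meet. To say that $\B$ is a basis is then to say that $h_b\mapsto b$ extends to an isomorphism $\McN(\B^{\bowtie})\cong A$, and the reader may take this as the definition. In particular, the hats of a finite quotient $\pi$ are a basis of $A_\pi$. Such a basis is a \emph{Kleene basis} if $\B^{\bowtie}$ is the nerve of a partial order in which the elements of multiplier $1$ are maximal \cite[Definition 5.1 and Lemma 5.2]{acm}.

\begin{definition}\label{d:system}
A \emph{Kleene system} in an MV-algebra $A$ is a family $(\B_i,\leq_i)$, indexed by a directed set. Each $\B_i$ is a basis of a subalgebra $A_i$, each $\leq_i$ is a partial order on $\B_i$, and $A=\bigcup_iA_i$. Moreover, the following hold.
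\begin{enumerate}
\item[(a)] All multipliers are $1$ or $2$, and the elements of $\B_i$ with multiplier $1$ are $\leq_i$-maximal.
\item[(b)] Any two elements of $\B_i$ with non-zero meet in $A$ are $\leq_i$-comparable.
\item[(c)] For $i\leq j$ there is an order-preserving map $p_{ji}\colon\B_j\to\B_i$ such that $\mult(p_{ji}b')$ divides $\mult(b')$ for all $b'\in\B_j$, and
\[
b=\bigoplus_{p_{ji}b'=b}\frac{\mult(b')}{\mult(b)}\,b'\qquad\text{for all }b\in\B_i.
\]
\item[(d)] For each $i$ there is $j\geq i$ such that $p_{ji}(C)$ has non-zero meet in $A$ for every $\leq_j$-chain $C\subseteq\B_j$.
\end{enumerate}
\end{definition}

Here $2b'$ means $b'\oplus b'$. A Kleene system with one member is just a Kleene basis with a witnessing order. In general the members of a system need not be Kleene bases.

We turn to the second criterion. For $1\leq k\leq n$, fix an MV-term $\tau_{k,n}$ such that, on $[0,1]$,
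\[
\tau_{k,n}(r)=\min\{1,\max\{0,nr-k+1\}\}.
\]

\begin{definition}\label{d:interpolation}
Let $L$ be a sublattice of an MV-algebra $A$. An \emph{interpolant} for $a_1,b_1,\ldots,a_n,b_n\in L$ is a sequence $c_0,\ldots,c_n\in L$ such that
\[
c_0=0,\qquad c_n=1,\qquad a_k\wedge c_k\leq b_k\vee c_{k-1}\quad(k=1,\ldots,n).
\]
We say that $L$ has \emph{chain interpolation} in $A$ if, for every $n\geq1$, an interpolant exists whenever
\begin{equation}\label{e:meet}
\bigwedge_{k=1}^n\bigl(\tau_{k,n}(a_k)\ominus\tau_{k,n}(b_k)\bigr)=0.
\end{equation}
\end{definition}

For $n=1$ the condition always holds. For $n=2$ it says that if $(2a_1\ominus2b_1)\wedge(a_2^2\ominus b_2^2)=0$, then some $c\in L$ satisfies $a_1\wedge c\leq b_1$ and $a_2\leq b_2\vee c$.

Interpolants are the certificates of collapse used by Coquand and Lombardi in their theory of the Krull dimension of distributive lattices \cite{cl}. The next lemma belongs to that theory, and we include its short proof.

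\begin{lemma}\label{l:collapse}
The elements $a_1,b_1,\ldots,a_n,b_n\in L$ have no interpolant if, and only if, $L$ has prime filters $P_1\supseteq\cdots\supseteq P_n$ with $a_k\in P_k$ and $b_k\notin P_k$ for all $k$.
\end{lemma}
\begin{proof}
Given both the filters and an interpolant, $c_k\in P_k$ implies $c_{k-1}\in P_k$. Descending from $c_n=1$ we reach $0\in P_1$, which is absurd.

Conversely, define ideals by $I_0=\{0\}$ and
\[
I_k=\{c\in L\mid a_k\wedge c\leq b_k\vee d\text{ for some }d\in I_{k-1}\}.
\]
If there is no interpolant, the filter $P_{n+1}=\{1\}$ misses $I_n$. Suppose a filter $P_{k+1}$ misses $I_k$. Then the filter generated by $P_{k+1}$ and $a_k$ misses the ideal generated by $I_{k-1}$ and $b_k$. Choose a prime filter $P_k$ that contains the former and misses the latter, and continue downwards.
\end{proof}

\begin{lemma}\label{l:extension}
A sublattice $L$ has chain interpolation in $A$ if, and only if, every lattice homomorphism $L\to[0,1]$ extends to an MV-homomorphism $A\to[0,1]$.
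\end{lemma}
\begin{proof}
$(\Leftarrow)$. Suppose the $a_k,b_k$ have no interpolant, and take $P_1,\ldots,P_n$ from Lemma~\ref{l:collapse}. As these filters form a chain,
\begin{equation}\label{e:ell}
\ell(a)=\tfrac1n\,\bigl|\{k\mid a\in P_k\}\bigr|
\end{equation}
is a lattice homomorphism. It satisfies $\ell(a_k)\geq k/n$ and $\ell(b_k)\leq(k-1)/n$. An extension of $\ell$ to $A$ sends the meet in \eqref{e:meet} to $1$, so that meet is not $0$.

$(\Rightarrow)$. Let $\ell\colon L\to[0,1]$ be a lattice homomorphism. Fix a finite set $E\subseteq L$ and $n\geq1$. Since $\Max A$ is compact, it is enough to find $g\in\Max A$ with $|g-\ell|\leq2/n$ on $E$. For $k=1,\ldots,n$ put
\[
a_k=\bigwedge\{a\in E\mid\ell(a)\geq k/n\},\qquad b_k=\bigvee\{a\in E\mid\ell(a)\leq(k-1)/n\}.
\]
The prime filters $\{a\in L\mid\ell(a)\geq k/n\}$ show that there is no interpolant. So the meet in \eqref{e:meet} is non-zero. By (MV1) it stays non-zero under some homomorphism into an ultrapower of $[0,1]$, which must send $a_k$ above $(k-1)/n$ and $b_k$ below $k/n$. Taking standard parts gives $g\in\Max A$ with
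\[
g(a_k)\geq(k-1)/n,\qquad g(b_k)\leq k/n.
\]

Let $a\in E$. If $k=\lfloor n\ell(a)\rfloor$ is at least $1$, then $a\geq a_k$, whence $g(a)\geq\ell(a)-2/n$. If $k=\lceil n\ell(a)\rceil+1$ is at most $n$, then $a\leq b_k$, whence $g(a)\leq\ell(a)+2/n$. In the excluded cases these inequalities are trivial.
\end{proof}

\section{MV-algebras with a Kleene system: solution to the recognition problem.}\label{s:recognition}

In every MV-algebra the map $a\mapsto a^2$ is a lattice homomorphism, and
\begin{equation}\label{e:squares}
a^2\wedge(\neg a)^2=0,\qquad\qquad a^2\leq b^2\iff a\leq\neg a\vee b.
\end{equation}
By subdirect representation it suffices to check this in MV-chains. There $a^2=0$ exactly when $a\leq\neg a$, and squaring is strictly increasing on the remaining elements. Thus, if $B$ is a Kleene subalgebra of $A$, the set
\[
\Sq(B)=\{b^2\mid b\in B\}
\]
is a sublattice of $A$.

\begin{theoremII}[The recognition problem]
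For any MV-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $A$ is free over some Kleene algebra.
\item[\textup{(ii)}] $A$ has a Kleene system.
\item[\textup{(iii)}] $A$ is generated by a Kleene subalgebra $B$ such that $\Sq(B)$ has chain interpolation in $A$.
\end{enumerate}
Moreover, the subalgebras $B$ as in \textup{(iii)} are exactly those for which the inclusion $B\subseteq A$ induces an isomorphism $F(B)\cong A$.
\end{theoremII}

One more lemma is needed for the proof.

\begin{lemma}\label{l:squares}
Let $B$ be a Kleene subalgebra of $A$. Then $\Sq(B)$ has chain interpolation in $A$ if, and only if, every Kleene homomorphism $B\to[0,1]$ extends to an MV-homomorphism $A\to[0,1]$.
\end{lemma}
\begin{proof}
A Kleene homomorphism $h\colon B\to[0,1]$ gives a lattice homomorphism $\ell(b^2)=h(b)\odot h(b)$ on $\Sq(B)$, which is well defined by \eqref{e:squares}. It is recovered from $\ell$ by
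\begin{equation}\label{e:hl}
2h(b)-1=\ell(b^2)-\ell((\neg b)^2).
\end{equation}
Conversely, let $\ell\colon\Sq(B)\to[0,1]$ be any lattice homomorphism, and define $h$ by \eqref{e:hl}. One of the two terms on the right vanishes, by \eqref{e:squares}. So they are the positive and the negative part of $2h(b)-1$. It follows that $h$ preserves $\vee,\wedge,\neg,0,1$, and that $h(b)\odot h(b)=\ell(b^2)$.

We have a bijection $h\leftrightarrow\ell$, and the two formulas show that a member of $\Max A$ extends $h$ if, and only if, it extends $\ell$. Now apply Lemma~\ref{l:extension}.
\end{proof}

\begin{proof}[Proof of Theorem II]
We begin with the last assertion, which gives (i) $\Leftrightarrow$ (iii). If $F(B)\to A$ is an isomorphism, then $B$ generates $A$, and Lemma~\ref{l:squares} applies by the universal property. Conversely, let $B$ be as in (iii), so that $F(B)\to A$ is onto. Suppose $t(b_1,\ldots,b_m)\neq0$ in $F(B)$. Lemma~\ref{l:separation} gives a Kleene homomorphism $h\colon B\to[0,1]$ with $t(hb_1,\ldots,hb_m)\neq0$. By Lemma~\ref{l:squares} it extends to $A$, so $t(b_1,\ldots,b_m)\neq0$ in $A$ as well.

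(i) $\Rightarrow$ (ii). By Theorem I we may take $A=\McN(\N(B))$. The finite subalgebras $C$ of $B$ form a directed set. Let $V_C\subseteq D(C)$ be the image of the restriction map $\pi_C\colon D(B)\to D(C)$. Order it by $\preceq$, give weight $1$ to the points of $V_C\cap M_C$, and take as simplices the images of the simplices of $\N(B)$. Then $\pi_C$ is a finite quotient. Let $\B_C$ be its set of hats, ordered as $V_C$ is.

The algebra $A_{\pi_C}$ contains $\widehat b$ for all $b\in C$, and $\pi_{C'}$ refines $\pi_C$ when $C\subseteq C'$. Hence these algebras cover $A$. Condition (a) is clear, (b) holds because $\pi_C$ preserves the order, and (c) is \eqref{e:refine}.

For (d), let $T\subseteq V_C$ be non-empty and not a simplex. For $C'\supseteq C$, consider the families $(x_v)_{v\in T}$ in $D(B)$ such that $\pi_Cx_v=v$ and the points $\pi_{C'}x_v$ are pairwise comparable. They form a closed set $Z_{C'}\subseteq D(B)^T$, which decreases as $C'$ grows. Incomparability in $D(B)$ is witnessed by two elements of $B$. So a family in every $Z_{C'}$ would be a chain with image $T$, and there is none. By compactness some $Z_{C'}$ is empty, which means that $T$ is not the image of a chain of $V_{C'}$. There are finitely many $T$, so one $C'$ serves for all of them.

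(ii) $\Rightarrow$ (i). Write $\V_i=\B_i^{\bowtie}$, let $M_i$ be its set of vertices of weight $1$, and identify $A_i$ with $\McN(\V_i)$. For $i\leq j$, condition (c) says that $b\in\B_i$ belongs to $A_j$, where it is the function
\[
\nu\longmapsto\nu(p_{ji}^{-1}b)/\mult(b).
\]
Hence a non-empty subset of $\B_i$ has non-zero meet exactly when it is the image of a simplex of $\V_j$. So $p_{ji}$ makes $\V_i$ a finite quotient of $\V_j$, and it induces the inclusion $A_i\subseteq A_j$. Also, $p_{ji}b'$ is the only element of $\B_i$ that does not vanish at the vertex $b'$. The maps $p_{ji}$ are therefore unique, and they form an inverse system.

Let $X$ be the inverse limit of the finite posets $\B_i$, with projections $\pi_i$, and put $M=\bigcap_i\pi_i^{-1}M_i$. Then $X$ is a Priestley space, and $M$ is a closed set of maximal points by (a). Let $\X$ be the nerve. By Lemma~\ref{l:dual} and Theorem I, it remains to prove $A\cong\McN(\X)$.

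We claim that $\pi_i$ makes $\V_i$ a finite quotient of $\X$. A chain of $X$ projects to a chain of each $\B_j$, hence to a simplex of $\V_i$ by (d). Conversely, let $T$ be a simplex of $\V_i$. For $j\geq i$, the simplices of $\V_j$ that map bijectively onto $T$ form a non-empty finite set, and these sets form an inverse system. A thread through it gives a subset $S\subseteq X$ that maps bijectively onto $T$, with each $\pi_j(S)$ a simplex. Let $x,y\in S$ be distinct. By (b) we may assume $\pi_ix<_i\pi_iy$. For $j\geq i$ the points $\pi_jx$ and $\pi_jy$ are comparable, and $p_{ji}$ preserves the order, so $\pi_jx<_j\pi_jy$. Thus $S$ is a chain, and the claim is proved.

The resulting embeddings $A_i\to\McN(\X)$ are compatible, so they define an embedding of $A$. Let $\rho\colon X\to V$ be any finite quotient. By compactness, $\rho$ factors through $\pi_j$ for all large $j$. The closed sets $\pi_j^{-1}M_j$ decrease to $M$, so they lie in the open set $\rho^{-1}M_V$ for all large $j$. Hence some $\pi_j$ refines $\rho$, and the embedding is onto by Lemma~\ref{l:union}.
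\end{proof}

\begin{remark}
Theorem II contains \cite[Theorem II]{acm}. A Kleene basis gives a finite space $X$ in the last proof, and hence a finite Kleene algebra. Conversely, let $A$ be finitely generated and have a Kleene system. Then $A=A_i$ for some $i$. Take $j$ as in (d). Distinct vertices of $\V_j$ give distinct homomorphisms on $A_j=A_i$, so $p_{ji}$ is bijective. By (b) and (d), $\B_j$ is a Kleene basis of $A$.
\end{remark}

\section{Proper graphs: the limits of recognition.}\label{s:limits}

The MV-algebras with universe $\NN=\{0,1,\ldots\}$ form a Polish space. A subset is \emph{complete analytic} if it is analytic and every analytic set is its preimage under some Borel map. The standard example, in the space of trees on $\NN$, is the set of trees with an infinite branch \cite[27.1]{kechris}. The logic $L_{\infty\kappa}$ allows conjunctions of any size, and quantification over fewer than $\kappa$ variables at a time.

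\begin{theoremIII}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Some countable MV-algebra is free over a Kleene algebra and is not locally Kleene.
\item[\textup{(2)}] The MV-algebras with universe $\NN$ that are free over a Kleene algebra form a complete analytic set. In fact there is a Borel map $T\mapsto A_T$ from trees to locally Kleene algebras such that $A_T$ is free over a Kleene algebra if, and only if, $T$ has an infinite branch.
\item[\textup{(3)}] For each infinite regular cardinal $\kappa$ there are two MV-algebras that satisfy the same sentences of $L_{\infty\kappa}$, exactly one of which is free over a Kleene algebra.
\end{enumerate}
\end{theoremIII}

Condition (iii) of Theorem II consists of one existential set quantifier followed by a sentence of $L_{\omega_1\omega}$. By (2), this quantifier can be neither removed nor traded for universal set quantifiers, even on countable algebras. By (3), no $L_{\infty\kappa}$ axiomatises the class.

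The proofs of (2) and (3) use complexes of dimension at most one, that is, complexes whose simplices have at most two points. These can be read off their algebras.

\begin{lemma}\label{l:rigid}
Let $\X$ and $\X'$ be reduced Stone complexes with $\McN(\X)\cong\McN(\X')$, and let $\X$ have dimension at most one. Then some homeomorphism $X\to X'$ carries the simplices of $\X$ onto those of $\X'$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:spectrum} gives a homeomorphism $P(\X)\to P(\X')$ that maps $X$ onto $X'$. Call a finite subset of $X$ with at least two points \emph{linked} if it lies in the closure of a connected subset of $P(\X)\setminus X$, and likewise for $\X'$. The homeomorphism matches the linked sets. In any complex, a simplex $S$ with at least two points is linked, as the relative interior of $|S|$ shows.

In dimension at most one the converse holds. Indeed, let $\mu\in P(\X)\setminus X$ have support $\{x,y\}$, and let $\pi$ be a finite quotient. Choose disjoint clopen neighbourhoods of $x$ and $y$ on each of which $\pi$ is constant. Every $\nu$ near $\mu$ gives positive mass to both, so $\pi(\supp\nu)=\pi(\supp\mu)$. Thus $\pi(\supp\nu)$ is locally constant on $P(\X)\setminus X$ for each $\pi$. A connected subset therefore has constant support, and its closure lies in a single segment $|S|$.

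It follows that $\X'$ has dimension at most one too. In both complexes the edges are then exactly the linked sets.
\end{proof}

A \emph{proper graph} is a closed, symmetric, irreflexive relation $G$ on a locally compact zero-dimensional Hausdorff space $Y$, such that every point has a neighbour and the set $G[C]$ of neighbours of a compact set $C$ is compact. The projection $G\to Y$ is then a proper map, hence closed.

Let $X=Y\cup\{\infty\}$ be the one-point compactification. For compact open $C\subseteq Y$ the set $G\cap(C\times X)$ is compact, so the union of $G$ and the diagonal is closed in $X^2$. Hence the singletons of $X$ and the edges of $G$ form a Stone complex $\X_G$, with $M=\emptyset$. A \emph{continuous $2$-colouring} of $G$ is a continuous map $Y\to\Z_2$ that takes different values at adjacent points. See \cite{lecomte} for the general theory of such colourings.

\begin{lemma}\label{l:colour}
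Let $G$ be a proper graph. Then $\McN(\X_G)$ is free over a Kleene algebra if, and only if, $G$ has a continuous $2$-colouring.
\end{lemma}
\begin{proof}
$(\Rightarrow)$. By Theorem I and Lemma~\ref{l:rigid}, $X$ has a closed partial order whose non-empty finite chains are the simplices of $\X_G$. Let $Y^-$ be the set of points strictly below some point, and $Y^+$ the set of points strictly above some point. Both are projections of closed subsets of $G$, so they are closed in $Y$. They cover $Y$, and they are disjoint because no chain has three points. They are the classes of a continuous $2$-colouring.

$(\Leftarrow)$. Let $Y^-$ and $Y^+$ be the colour classes. Put $x<y$ if $x\in Y^-$ and $(x,y)\in G$. This is a partial order on $X$ whose non-empty chains are the simplices. By Lemma~\ref{l:dual} and Theorem I, we need only find, for $x\not\leq y$, a clopen upper set that contains $x$ and omits $y$.

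If $x\in Y^+$, take a compact open neighbourhood of $x$ in $Y^+\setminus\{y\}$. If $x\in Y^-$, take a compact open neighbourhood $C\subseteq Y^-$ of $x$ that omits $y$ and its neighbours. Enlarge $G[C]$ to a compact open set $C'\subseteq Y^+\setminus\{y\}$, and use $C\cup C'$. If $x=\infty$, the order-dual construction gives a compact open lower set in $Y$ that contains $y$, and we use its complement.
\end{proof}

\begin{proof}[Proof of Theorem III(1)]
For $k=0,1,2$, let $X_k$ consist of a sequence of isolated points $y_{k,0},y_{k,1},\ldots$ and its limit $p_k$. Order the disjoint union $X$ by
\[
p_0<p_1<p_2,\qquad y_{k,0}<y_{k,1}>y_{k,2}<y_{k,3}>\cdots,
\]
and put $M=\emptyset$. The upper and lower sets generated by an isolated point are finite and clopen, and $X_2$ and $X_1\cup X_2$ are clopen upper sets. So $X$ is a Priestley space. The algebra $A$ of its nerve is free over a Kleene algebra, and it is countable by Lemma~\ref{l:union}.

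By Lemma~\ref{l:spectrum}, $\Max A$ is the union of the triangle $\Delta=|\{p_0,p_1,p_2\}|$ and of the three sets $J_k$ of its measures carried by $X_k$. Each $J_k$ is the closure of an infinite polygonal path, so it is compact and connected. Let $\pi$ be given by the six blocks $\{y_{k,0}\}$ and $X_k\setminus\{y_{k,0}\}$. Then $\Max A_\pi$ is a triangle with a pendant edge at each vertex. Restriction to $A_\pi$ maps $\Delta$ bijectively onto the triangle, and $J_k$ onto the $k$th pendant edge.

Suppose a subalgebra $A'\supseteq A_\pi$ has a Kleene basis. Then $\Max A'$ is triangulated by the nerve of a finite poset $W$, whose vertices are the $K$-valued homomorphisms by Lemma~\ref{l:spectrum}. Let $\Delta',J_k',p_k'$ be the images of $\Delta,J_k,p_k$ in $\Max A'$. By (MV2) the four compact sets $\Delta',J_0',J_1',J_2'$ cover $\Max A'$. Restricting further to $A_\pi$ gives the following.
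\begin{itemize}
\item $\Delta'$ is a disc, and its only $K$-valued points are the three $p_k'$.
\item The $J_k'$ are pairwise disjoint, and each has more than one point.
\item $J_k'\cap\Delta'=\{p_k'\}$.
\end{itemize}

The relative interior of a simplex of positive dimension is connected and avoids the $p_k'$. So every simplex lies in one of the four sets, and these are subcomplexes. The disc $\Delta'$ has three vertices, so it is a simplex. Thus the $p_k'$ form a chain of $W$; let $p_k'$ be its middle element. As $J_k'$ is connected, $p_k'$ is adjacent to a vertex $w\in J_k'\setminus\Delta'$. By transitivity $w$ is comparable with some $p_j'$, $j\neq k$. But none of the four sets contains both $w$ and $p_j'$, a contradiction. Hence the six hats of $\pi$ lie in no subalgebra with a Kleene basis.
\end{proof}

\begin{proof}[Proof of Theorem III(2)]
The set in question is analytic by Theorem II(iii), so it is enough to construct $A_T$. We first add to $T$ the empty sequence and all sequences $s$ of length $|s|\leq s(0)$. This operation is continuous and creates no infinite branch. So we may assume that $T$ has nodes of every length.

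\emph{The graph.} To each finite sequence $s$ of natural numbers assign an interval $[l_s,r_s]$, starting from $[l_\emptyset,r_\emptyset]=[0,1]$, by
\[
l_{s^\frown i}=r_s-2^{-i}(r_s-l_s),\qquad r_{s^\frown i}=l_{s^\frown(i+1)}.
\]
The intervals of the children of $s$ are consecutive, begin at $l_s$, and accumulate at $r_s$. The set
\[
Z_n=\{l_s,r_s\mid |s|\leq n\}=[0,1]\setminus\bigcup_{|s|=n}(l_s,r_s)
\]
is countable and compact. Let $Y$ be the topological sum of the \emph{levels} $Z_n\times\{n\}$. The graph $G_T$ joins
\begin{itemize}
\item $(z,n)$ to $(z,n+1)$, for all $z\in Z_n$;
\item $(l_s,n)$ to $(r_s,n+1)$, for all $s\notin T$ of length $n$;
\item $(0,0)$ to $(1,0)$.
\end{itemize}
For fixed $n$ and $\delta>0$, only finitely many intervals with $|s|=n$ are longer than $\delta$. So edges of the second kind accumulate only at edges of the first kind, and $G_T$ is closed. Edges join equal or consecutive levels, so $G_T$ is proper. Put $A_T=\McN(\X_{G_T})$.

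\emph{From a colouring to a branch.} Let $c$ be a continuous $2$-colouring. The element $d(z)=c(z,n)+n$ of $\Z_2$ does not depend on $n$. The function $d$ is continuous on each $Z_n$, and $d(0)\neq d(1)$. Suppose $d(l_s)\neq d(r_s)$. The edges of the second kind force $s\in T$. The points $l_{s^\frown i}$ start at $l_s$ and converge to $r_s$ within $Z_{|s|+1}$, so $d(l_{s^\frown i})\neq d(r_{s^\frown i})$ for some $i$. Iterating from the root gives an infinite branch of $T$.

\emph{From a branch to a colouring.} Let $s\in T$ have length $n$. For $z\in Z_n$ put $d_s(z)=0$ if $z\leq l_s$, and $d_s(z)=1$ if $z\geq r_s$. This is a continuous function on $Z_n$. A sequence $t\notin T$ of length at most $n$ is not an initial segment of $s$, so $l_t$ and $r_t$ lie on the same side of $(l_s,r_s)$. Hence
\[
c_s(z,m)=d_s(z)+m
\]
is a continuous $2$-colouring of the graph induced on the levels $m\leq n$. Along an infinite branch these colourings extend one another, and so colour $G_T$. Lemma~\ref{l:colour} now gives the required equivalence.

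\emph{The algebra $A_T$ is locally Kleene.} A finite subset of $A_T$ lies in some $A_\pi$. For some $n$, the map $\pi$ is constant on the union of $\{\infty\}$ and the levels $\geq n$. Choose $s\in T$ of length $n$. Let $U$ be the clopen set consisting of $\infty$, the levels $>n$, and the points of level $n$ with $c_s=1$. Let $\pi'$ be the partition whose blocks are $U$ and the non-empty intersections of $X\setminus U$ with a fibre of $\pi$ and a colour class of $c_s$. It refines $\pi$.

Give $U$ the colour $1$, and each other block the colour of its points. An edge within the levels $\leq n$ joins blocks of different colours. Any other edge has one end in $U$, and its other end is in $U$ or has colour $0$. So the quotient complex is a bipartite graph with all weights $2$. Orienting its edges from colour $0$ to colour $1$ shows that the hats of $\pi'$ are a Kleene basis of $A_{\pi'}$.

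\emph{The map is Borel.} The space $X$ does not depend on $T$, and it has countably many clopen sets $U$. The functions $\mu\mapsto\mu(U)/2$ generate $A_T$. They present it as a quotient of one fixed countable free MV-algebra by the ideal $I_T$ of terms that vanish on every simplex. The simplices are a fixed family together with one edge for each $s\notin T$. Hence $\{T\mid t\in I_T\}$ is closed for every term $t$. The algebra $A_T$ is infinite. Enumerating the terms and listing the first member of each class gives a copy of $A_T$ on $\NN$ that depends on $T$ in a Borel way.
\end{proof}

The failure of colourability in the last construction is modelled on the classical proof that the deleted Tychonoff plank is not normal.

\begin{proof}[Proof of Theorem III(3)]
Call a set \emph{small} if it has fewer than $\kappa$ elements. Let $\Omega=\kappa^+\times\kappa\times\Z_2$, and let $\iota$ be the involution of $\Omega$ that changes the last coordinate.

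\emph{The graphs.} Given $\varepsilon\colon\kappa^+\times\kappa\to\Z_2$, the \emph{$\varepsilon$-lines} are the rows and the twisted columns
\[
\{(\alpha,\beta,i)\mid\beta<\kappa\},\qquad\{(\alpha,\beta,i+\varepsilon(\alpha,\beta))\mid\alpha<\kappa^+\},
\]
indexed by $(\alpha,i)$ and by $(\beta,i)$, respectively. No line is small, and distinct lines share at most one point. Let $\RR_\varepsilon$ consist of the subsets of $\Omega$ that differ by a small set from a finite, possibly empty, union of $\varepsilon$-lines. It is closed under finite unions, differences and $\iota$, and it does not contain $\Omega$. A member of $\RR_\varepsilon$ contained in a line is either small or has small complement in that line.

Let $X_\varepsilon$ be the Stone space of the Boolean algebra formed by the members of $\RR_\varepsilon$ and their complements. The complements form an ultrafilter $\infty$. Put $Y_\varepsilon=X_\varepsilon\setminus\{\infty\}$. Its compact open sets correspond to the members of $\RR_\varepsilon$, and it contains $\Omega$ as the set of principal ultrafilters. Each member of $\RR_\varepsilon$ is covered by finitely many members $E$ with $E\cap\iota E=\emptyset$. So $\iota$ induces an involutive homeomorphism of $Y_\varepsilon$ with no fixed point. Its graph $G_\varepsilon$ is a proper graph. Put $A^\varepsilon=\McN(\X_{G_\varepsilon})$.

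We compare the zero function with the function $\varepsilon(\alpha,\beta)=\bar\alpha\bar\beta$, where the bar denotes the parity of an ordinal.

\emph{Only $A^0$ is free over a Kleene algebra.} Splitting a member of $\RR_0$ according to the last coordinate gives two members of $\RR_0$. So the last coordinate extends to a continuous $2$-colouring of $G_0$.

Suppose $G_\varepsilon$ has a continuous $2$-colouring. The points of $\Omega$ with colour $0$ form the graph of a function $u\colon\kappa^+\times\kappa\to\Z_2$, and this set meets each line in a member of $\RR_\varepsilon$. Hence each $u(\alpha,\cdot)$ is constant off a small set, and each $u(\cdot,\beta)+\varepsilon(\cdot,\beta)$ has a constant value $w(\beta)$ off a small set. The $\kappa$ exceptional sets of the second kind have a common bound below $\kappa^+$. Take an even $\alpha$ and an odd $\alpha'$ above it. Then, for all $\beta<\kappa$,
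\[
u(\alpha,\beta)+u(\alpha',\beta)=w(\beta)+(w(\beta)+\bar\beta)=\bar\beta.
\]
So parity is constant on $\kappa$ off a small set, which is false. Now apply Lemma~\ref{l:colour}.

\emph{The algebras $A^0$ and $A^\varepsilon$ are $L_{\infty\kappa}$-equivalent.} We use the back-and-forth criterion \cite[Chapter 5]{dickmann}. It asks for a non-empty family of isomorphisms between subalgebras, each of which extends within the family so as to include any given small set in its domain, or in its range.

A \emph{cross} is a set $\Gamma=(S\times\kappa)\cup(\kappa^+\times T)$ with $S\subseteq\kappa^+$ and $T\subseteq\kappa$ small. A \emph{condition} is a function $g\colon\Gamma\to\Z_2$ on a cross such that
\begin{itemize}
\item $g(\alpha,\cdot)=0$ off a small set, for each $\alpha\in S$;
\item $g(\cdot,\beta)=\varepsilon(\cdot,\beta)$ off a small set, for each $\beta\in T$.
\end{itemize}
The empty function is a condition. Every condition extends to any larger cross, given by $S'\supseteq S$ and $T'\supseteq T$. Use the values of $\varepsilon$ on $(\kappa^+\times T')\setminus\Gamma$, and the value $0$ on the other new points. The exceptions lie within $T'$ on a new row, and within $S$ on a new column.

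A condition defines a permutation $\gamma$ of $\Omega$ that commutes with $\iota$. It adds $g(\alpha,\beta)$ to the last coordinate over $\Gamma$, and fixes the other points. Lines not indexed in $S$ or $T$ meet $\Gamma\times\Z_2$ in small sets. So a member of $\RR_0$ or $\RR_\varepsilon$ contained in $\Gamma\times\Z_2$ is, up to a small set, a finite union of lines indexed in $S$ or $T$. Up to small sets, $\gamma$ matches the $0$-lines so indexed with the $\varepsilon$-lines so indexed. It therefore maps the members of $\RR_0$ contained in $\Gamma\times\Z_2$ bijectively onto those of $\RR_\varepsilon$.

Identify clopen partitions of $X_0$ and $X_\varepsilon$ with their traces on $\Omega$. Say that a partition is \emph{over $\Gamma$} if all its blocks, except the one containing $\infty$, lie in $\Gamma\times\Z_2$. On each side these partitions are directed by refinement, and $\gamma$ is a bijection between the two families. Distinct blocks $E,E'$ span an edge of the quotient complex exactly when $\iota E\cap E'\neq\emptyset$, and all weights are $2$. So $\gamma$ induces isomorphisms of the quotient complexes, and hence isomorphisms $A_\pi\to A_{\gamma\pi}$ that match the hats. By \eqref{e:refine} they unite to an isomorphism $\Psi_g$ from a subalgebra of $A^0$ onto a subalgebra of $A^\varepsilon$.

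If $g'$ extends $g$, then $\Psi_{g'}$ extends $\Psi_g$. Every clopen partition is over some cross, and a union of fewer than $\kappa$ crosses is a cross because $\kappa$ is regular. By Lemma~\ref{l:union}, the family of all $\Psi_g$ satisfies the criterion.
\end{proof}

\section{Concluding remarks.}\label{s:conclusion}

Chain interpolation is an infinite scheme, with one sentence for each $n$.

\begin{question}
Does Theorem II remain true if interpolants are required only for $n$ up to a fixed bound?
\end{question}

It does not, even for finitely presented algebras. Fix $m\geq2$, and let $D(B)$ be a chain of $m+1$ points with $M_B=\emptyset$. Then $\N(B)$ is an $m$-simplex. Let $A$ be the algebra of its boundary complex. It is a quotient of $F(B)$, and it contains $B$ as a generating Kleene subalgebra. By \eqref{e:squares}, the lattice $\Sq(B)$ is the same in $A$ as in $F(B)$.

Suppose that $n\leq m$ and that $a_1,b_1,\ldots,a_n,b_n\in\Sq(B)$ have no interpolant. The homomorphism \eqref{e:ell} extends to $F(B)$ as evaluation at a measure $\mu$. The value of $b^2$ at $\mu$ is $1-\mu(N_{\neg b})$. So all the numbers $\mu(N_a)$, and therefore all the masses $\mu(x)$, are multiples of $1/n$. Thus $\mu$ lies on the boundary, and the meet in \eqref{e:meet} is non-zero in $A$. This proves the scheme for $n\leq m$.

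Yet $A$ is free over no Kleene algebra. Otherwise, by Theorem I and Lemma~\ref{l:spectrum}, the nerve of a poset with $m+1$ points would be an $(m-1)$-sphere. The only triangulation of that sphere with $m+1$ vertices is the boundary of an $m$-simplex, which is not a nerve.\qed

\begin{question}
Can finiteness also be removed from the recognition problem over distributive lattices, treated in \cite{marra}?
\end{question}

It can: \emph{an MV-algebra $A$ is free over a sublattice $L$, through the inclusion, if, and only if, $L$ generates $A$ and has chain interpolation in $A$.} Necessity follows from Lemma~\ref{l:extension}. For sufficiency, observe that Lemma~\ref{l:separation} holds for distributive lattices with the same proof, on taking $S=\{0,1,s_1,\ldots,s_m\}$ and rounding downwards. So a non-zero element of the MV-algebra free over $L$ is detected by a lattice homomorphism $L\to[0,1]$. By Lemma~\ref{l:extension} this homomorphism extends to $A$, and the element has non-zero image in $A$.\qed

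Finally, Theorem III concerns definability, and its examples are not finitely generated. We have not addressed the separate question of recognising freeness over a Kleene algebra algorithmically from a finite presentation.

\end{document}
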